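\documentclass[11pt, a4paper]{amsart}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{corolario}[prop]{Corollary}
\newtheorem{remark}[prop]{\sc Remark}
\numberwithin{equation}{section}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\title{Integral representation of valuations on Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We represent all continuous valuations on $W^{1,p}(\R^n)$, $1\le p<\infty$, with no invariance or growth assumption. Each one is the sum of a variational integral and a singular term, which is a measure of the graph of the function. For $p>1$, the singular term can be removed if the valuation is uniformly continuous on bounded sets. In general it cannot: some continuous valuations are not integrals with respect to any $\sigma$-finite measure.
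\end{abstract}

\maketitle

\section{Introduction}

A real function $V$ on a lattice of functions is called a valuation if
$$
V(u\vee v)+V(u\wedge v)=V(u)+V(v)
$$
for all $u,v$. The notion comes from convex geometry, and a basic question about it is whether every continuous valuation is given by an integral.

Tradacete and Villanueva \cite{TV} proved that continuous valuations on a Banach lattice are bounded on order intervals and are differences of positive ones. Building on work of Drewnowski and Orlicz \cite{DO}, they also showed that on order continuous function lattices these valuations have the form $\int K(f(t),t)\,d\mu(t)$. The same formula holds on $C(S^{n-1})$, for a \emph{control measure} $\mu$ constructed from the valuation \cite{TV2}; see also \cite{ILTV}.

This theory leaves out the Sobolev spaces, where the classification of valuations on function spaces began with the work of Ludwig \cite{Lu1,Lu2}. They are vector lattices but not Banach lattices: order intervals are unbounded in norm, and one cannot multiply by characteristic functions. Marcus and Mizel \cite{MM} pointed out this obstacle in 1976, when they characterized the functionals with a continuous autonomous kernel in dimension one. The classifications in \cite{Lu1,Lu2,Ma,GM} assume translation invariance and compatibility with $SL(n)$, and the related results for Lipschitz functions in \cite{CPTV} assume rotation invariance. The representation theorems of the calculus of variations \cite{BD,Al,DDV} start from a functional $F(u,A)$ which is already a measure in the set $A$, and add hypotheses such as growth bounds, absolute continuity or convexity.

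In this work we assume only that $V$ is a continuous valuation on $W^{1,p}(\R^n)$. In Section \ref{s:b} we show that $V$ is dominated by an explicit integral functional. Hence it is a difference of positive valuations. In Section \ref{s:l} we show that a positive valuation is the total mass of a family of measures depending locally on the function. These two facts lead, in Section \ref{s:r}, to our main result. Here $\Gamma_u$ is the graph of the quasi-continuous representative of $u$, and $u_{x,r}$ is the mean of $u$ on the cube $Q(x,r)$. The remaining terminology is explained in Section \ref{s:p}.

\begin{teo}\label{t:main}
Let $1\le p<\infty$. A continuous map $V:W^{1,p}(\R^n)\to\R$ is a valuation if and only if there are a Borel function $L:\R^n\times\R\times\R^n\to\R$ and a positive Borel measure $M$ on $\R^{n+1}$, singular along graphs, such that for every $u$
\begin{equation}\label{e:main}
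V(u)=\int_{\R^n}L(x,u(x),\nabla u(x))\,dx+M(\Gamma_u),
\end{equation}
the integral being absolutely convergent. Moreover, one can arrange that
\begin{equation}\label{e:sing}
M(\Gamma_u)=\lim_{H\to\infty}\limsup_{r\to0}\int_{\R^n}\Big(\frac{\mu_{u_{x,r}}(Q(x,r))}{r^n}-H\Big)^+dx
\end{equation}
for a vaguely continuous family $(\mu_s)_{s\in\R}$ of positive Radon measures on $\R^n$, and that $L\ge0$ if $V\ge0$.
\end{teo}

Thus a Lagrangian and a curve of measures determine the valuation. The pair $(L,M)$ is not unique, and we do not characterize the pairs for which \eqref{e:main} is continuous.

The rest of Section \ref{s:r} examines whether the second term is needed. Traces on hypersurfaces give singular terms, but for $p>1$ these can be absorbed in the Lagrangian, as can much more.

\begin{teo}\label{t:unif}
Let $1<p<\infty$. Every valuation on $W^{1,p}(\R^n)$ which is uniformly continuous on bounded sets has a representation \eqref{e:main} with $M=0$.
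\end{teo}

For valuations which are merely continuous this fails, and there need not even be a control measure.

\begin{teo}\label{t:counter}
Let $1<p<\infty$ and $n\ge1$. There is a continuous valuation $V$ on $W^{1,p}(\R^n)$, bounded on bounded sets, which has no localization whose measures are all absolutely continuous with respect to one $\sigma$-finite measure.
\end{teo}

In particular, this valuation is not of the form $\int L(x,u,\nabla u)\,dx+\int K(x,\tilde u)\,d\lambda$ with absolutely convergent integrals and a $\sigma$-finite $\lambda$ vanishing on polar sets. So the direct analogue of the Banach lattice theorem is false, and $M$ in Theorem \ref{t:main} cannot in general be $\sigma$-finite.

Several tools are borrowed. Section \ref{s:b} uses Maz'ya's truncation method \cite{Maz}. The measures of Section \ref{s:l} play the role of calibrations \cite{ABD}, and the Lagrangian is found by a blow-up argument in the spirit of \cite{BFM}. The counterexample is modelled on Riesz products.

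\section{Preliminaries and notation}\label{s:p}

We write $W=W^{1,p}(\R^n)$ and $\|u\|^p=\int(|u|^p+|\nabla u|^p)\,dx$. The open cube with centre $x$ and side $r$ is $Q(x,r)$, and $|A|$ is the Lebesgue measure of $A$. Recall that lattice operations and truncations are continuous on $W$, and that $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.

We do not require valuations to vanish at $0$. An \emph{integral functional} is a map $u\mapsto\int L(x,u,\nabla u)\,dx$, where the \emph{Lagrangian} $L$ is Borel and the integral converges absolutely for all $u\in W$. Integral functionals are valuations, and constants are integral functionals.

\begin{lema}\label{l:sort}
Let $V$ be a valuation. If $u_1,\dots,u_k$ and $v_1,\dots,v_k$ take the same values, with multiplicity, at almost every point, then $\sum V(u_i)=\sum V(v_i)$.
\end{lema}

\begin{proof}
Replacing two members of a family by their maximum and minimum does not change the sum. Finitely many such steps arrange the family in decreasing order, and the two ordered families coincide.
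\end{proof}

The capacity of a set is the infimum of $\|\psi\|^p$ over the $\psi\in W$ with $\psi\ge1$ a.e.\ near the set. Sets of capacity zero are \emph{polar}, and q.e.\ means outside a polar set. We use the following standard facts \cite{EG,BB,Zi}.
\begin{enumerate}
\item[(C1)] Each $u\in W$ has a quasi-continuous Borel representative $\tilde u$. If $u=v$ a.e.\ on an open set, then $\tilde u=\tilde v$ q.e.\ on it.
\item[(C2)] If $u_k\to u$ in $W$, then $\tilde u_k\to\tilde u$ q.e.\ along a subsequence.
\item[(C3)] For q.e.\ $x$ we have $r^{-n}\int_{Q(x,r)}|u-\tilde u(x)|\to0$ as $r\to0$.
\end{enumerate}

Let $\Gamma_u=\{(x,\tilde u(x)):x\in\R^n\}$. A positive Borel measure $M$ on $\R^{n+1}$ is \emph{singular along graphs} if $M(Z\times\R)=0$ for all polar Borel sets $Z$ and, for every $u\in W$, the projection of $M|_{\Gamma_u}$ to $\R^n$ is finite and singular with respect to Lebesgue measure.

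A \emph{localization} of $V:W\to\R$ is a family $(N_u)_{u\in W}$ of finite signed Borel measures on $\R^n$ such that $N_u(\R^n)=V(u)$, and $N_u=N_v$ on every open set on which $u=v$ a.e. Clearly,
\begin{equation}\label{e:loc}
N_v(B)-N_u(B)=V(v)-V(u)
\end{equation}
if $u=v$ a.e.\ outside a closed subset of the Borel set $B$.

The last lemma is the classical theorem of Havin and Bagby. We recall its proof.

\begin{lema}\label{l:HB}
If $A$ is compact and $\tilde h=0$ q.e.\ on $A$, then $h$ is a limit in $W$ of functions vanishing near $A$.
\end{lema}

\begin{proof}
We may assume that $h$ is bounded and nonnegative. Take an open set $G$ of small capacity such that $\tilde h$ is continuous on its complement and vanishes on $A\setminus G$. Take $0\le\psi\le1$ of small norm with $\psi=1$ a.e.\ on $G$. Then $(1-\psi)(h-\varepsilon)^+$ vanishes a.e.\ on the open set $G\cup\{\tilde h<\varepsilon\}\supset A$. Let $\|\psi\|\to0$ and then $\varepsilon\to0$.
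\end{proof}

\section{Boundedness and decomposition of valuations}\label{s:b}

We bound a valuation by cutting functions into pieces, first by height and then in space. In the two lemmas, $V$ is a continuous valuation with $V(0)=0$.

\begin{lema}\label{l:slice}
Let $0\le e\in W$.
\begin{enumerate}
\item[(a)] There is $C$ such that $|V(w)|\le C(1+\|w\|^p)$ for $0\le w\le e$.
\item[(b)] Let $\rho>0$, and suppose that $|V(w)|\le\eta$ whenever $0\le w\le e$ and $\|w\|\le\|e\|+\rho$. Then one can take $C=C'\eta$, where $C'$ depends only on $p$, $\rho$ and an upper bound for $\|e\|$.
\end{enumerate}
\end{lema}

\begin{proof}
By compactness, there is $\rho>0$ such that $|V(v)-V(te)|\le1$ if $t\in[0,1]$, $0\le v\le e$ and $\|v-te\|\le\rho$. In case (b) this holds for the given $\rho$, with $2\eta$ in place of $1$.

For a partition $0=t_0<\dots<t_m=1$, put $w_k=(w\vee t_ke)\wedge t_{k+1}e$. Then
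$$
V(w)=\sum_k\big(V(w\wedge t_{k+1}e)-V(w\wedge t_ke)\big)=\sum_k\big(V(w_k)-V(t_ke)\big).
$$
Let $\theta$ be the image under $w/e$ of the measure $(|\nabla w|^p+|\nabla e|^p)\,dx$ on $\{e>0\}$. We have
$$
\|w_k-t_ke\|^p\le(t_{k+1}-t_k)^p\|e\|^p+2^p\,\theta((t_k,t_{k+1})).
$$
Fix $\tau>0$ with $\tau^p\|e\|^p+2^p\tau\le\rho^p$. Choose each $t_{k+1}$ as large as possible subject to $t_{k+1}-t_k\le\tau$ and $\theta((t_k,t_{k+1}))\le\tau$. Each interval $(t_k,t_{k+1}]$ but the last has length or $\theta$-measure at least $\tau$. Hence $m\le1+(1+\|w\|^p+\|e\|^p)/\tau$, and both claims follow.
\end{proof}

\begin{lema}\label{l:cut}
Let $0<r\le1$, $Q_z=Q(rz,2r)$ for $z\in\Z^n$, and $0\le w\in W$. Then $V(w)$ is a signed sum of fewer than $2^{2^n}$ series $\sum_zV(w_z)$. In each of them, the functions $w_z\in W$ have disjoint supports and satisfy
$$
0\le w_z\le w1_{Q_z},\qquad\|w_z\|^p\le C\int_{Q_z}(|\nabla w|^p+r^{-p}w^p),
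$$
with $C=C(n,p)$.
\end{lema}

\begin{proof}
Take smooth $0\le\chi_z\le1$, supported in $Q_z$ and equal to $1$ on $Q(rz,r)$, with $|\nabla\chi_z|\le C/r$. Colour $z$ by its class modulo $2$, so that cubes of one colour are disjoint. Let $\eta_c$ be the sum of the $\chi_z$ of colour $c$. Then $w=\bigvee_cw\eta_c$, and inclusion--exclusion gives
$$
V(w)=\sum_{J\ne\emptyset}(-1)^{\#J+1}V\big(w\min_{c\in J}\eta_c\big).
$$
Each function on the right is supported in the cubes of one colour, and we split it accordingly.
\end{proof}

\begin{prop}\label{p:dom}
Let $V$ be a continuous valuation on $W$. Then $|V|\le P$ for a continuous integral functional $P$ of the form
$$
P(u)=C(1+\|u\|^p)+
\begin{cases}
C\int|u|^{np/(n-p)}, & p<n,\\[2pt]
C\int|u|^n\exp\big(C|u|^{n/(n-1)}\big), & p=n\ge2,\\[2pt]
\int\kappa(x,|u|)(1+|\nabla u|^p), & p>n\text{ or }n=1.
\end{cases}
$$
Here $\kappa\ge0$ is continuous, and $\kappa(x,s)=0$ for all $x$ when $s$ is small.
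\end{prop}

\begin{proof}
In the first two cases the last term is finite, by Sobolev's inequality and by Trudinger's inequality \cite{Tr} applied to $(|u|-k)^+$ for large $k$. It is also convex and lower semicontinuous, hence continuous. In the third case it is finite and continuous because $W$ embeds in $C_0(\R^n)$.

We may assume that $V(0)=0$. As $V(u)=V(u^+)+V(-u^-)$ and $w\mapsto V(-w)$ is a valuation, it suffices to consider $u\ge0$. Fix $\delta>0$ such that $|V(w)|\le1$ for $\|w\|\le\delta$.

Suppose that $r\le1$ and that some $e\ge0$ with $\|e\|\le\delta/2$ satisfies $e\ge H$ on $Q(0,2r)$. We claim that
\begin{equation}\label{e:H}
|V(w)|\le C\Big(1+\int(|\nabla w|^p+r^{-p}w^p)\Big)\qquad\text{for }0\le w\le H,
\end{equation}
with $C=C(n,p,\delta)$. Consider one series from Lemma \ref{l:cut}. Each $w_z$ lies below a translate of $e$. If $\|w_z\|>\delta/2$, Lemma \ref{l:slice}(b) gives $|V(w_z)|\le C\|w_z\|^p$. The other $w_z$ can be collected into at most $1+C\sum\|w_z\|^p$ sums of norm at most $\delta$, and $|V|\le1$ on each sum. This proves \eqref{e:H}.

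Choose $t_0>0$ so small that \eqref{e:H} applies with $H=t_0$ and $r=1$. Then $|V(u\wedge t_0)|\le C(1+\|u\|^p)$. Put $t_j=2^jt_0$ and, for $0\le i<k\le\infty$,
$$
w_{i,k}=\min\{u,\ (2u-t_i)^+,\ t_k\}.
$$
This function equals $u\wedge t_k$ where $u\ge t_i$, and is less than $t_i$ elsewhere. By Lemma \ref{l:sort},
\begin{equation}\label{e:band}
V(u\wedge t_k)-V(u\wedge t_i)=V(w_{i,k})-V(w_{i,k}\wedge t_i).
\end{equation}

Suppose first that $p\le n$ and $n\ge2$. Let
$$
a_j=\int_{\{t_j/2<u<2t_j\}}|\nabla u|^p+t_j^p\,|\{u>t_j/2\}|.
$$
Then $\sum_ja_j\le C\|u\|^p$, and both functions on the right of \eqref{e:band} have $p$-th power of the norm at most $2^p\sum_{i\le j<k}a_j$. Split the integers $j\ge0$ into at most $C(1+\|u\|^p)$ intervals, each of which is a singleton or satisfies $2^p\sum a_j\le\delta^p$. For an interval of the second kind, \eqref{e:band} has modulus at most $2$.

For a singleton $\{j\}$ we use \eqref{e:H} with $H=t_{j+1}$. The usual linear and logarithmic cutoffs $e$ allow the radius
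$$
r_j=C^{-1}2^{-jp/(n-p)}\quad(p<n),\qquad r_j=\exp\big(-C2^{jn/(n-1)}\big)\quad(p=n).
$$
So \eqref{e:band} has modulus at most $C\big(1+a_j+r_j^{-p}t_j^p|\{u>t_j/2\}|\big)$. Summing over the intervals gives $|V(u)|\le P(u)$.

Now suppose that $p>n$ or $n=1$. Then $u$ is bounded, and $V(u)-V(u\wedge t_0)$ is a finite sum of terms \eqref{e:band} with $(i,k)=(j,j+1)$. Apply Lemma \ref{l:cut} with $r=1$ to the two functions in such a term. A piece in $Q_z$ vanishes unless $\sup_{Q_z}u>t_j/2$. In that case, the embedding $W^{1,p}(Q_z)\subset L^\infty(Q_z)$, applied to $(u-t_j/4)^+\wedge t_j$, shows that
$$
I_{j,z}:=\int_{Q_z\cap\{u>t_j/4\}}(1+|\nabla u|^p)\ge c_j>0.
$$
By Lemma \ref{l:slice}(a), the value of $V$ on the piece has modulus at most $C_{j,z}I_{j,z}$, with $C_{j,z}$ independent of $u$. The sets $Q_z\times(t_j/4,\infty)$ form a locally finite family. Hence a suitable $\kappa$ dominates the sum of all these bounds.
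\end{proof}

\begin{corolario}
Every continuous valuation on $W$ is a difference of two nonnegative continuous valuations. All continuous valuations on $W$ are bounded on norm bounded sets if and only if $p<n$.
\end{corolario}

\begin{proof}
Write $V=(V+P)-P$. If $p<n$, then $P$ is bounded on bounded sets. If $p=n\ge2$, then $P$ is unbounded on a bounded family of logarithmic cutoffs. Otherwise, $\int|x|(|u|-1)^+dx$ is unbounded on the translates of a fixed function.
\end{proof}

\section{Valuations vs.\ local functionals}\label{s:l}

In this section we show that every nonnegative continuous valuation has a positive localization. The Hahn--Banach theorem provides the measures, and positivity forces them to be regular.

We will briefly use localizations by measures on the one-point compactification $X=\R^n\cup\{\infty\}$, defined with open subsets of $X$. The next lemma holds for these too, with cutoff functions which are constant near $\infty$.

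\begin{lema}\label{l:weak}
Let $N$ be a positive localization of a continuous valuation $U$, and let $u_k\to u$ in $W$. For $A$ compact and $O$ open,
$$
\limsup N_{u_k}(A)\le N_u(A),\qquad\liminf N_{u_k}(O)\ge N_u(O).
$$
\end{lema}

\begin{proof}
Suppose that $A\subset O$, and take a smooth $\chi$ with compact support in $O$ and equal to $1$ near $A$. For $v,v'\in W$ and $w=v+\chi(v'-v)$, \eqref{e:loc} gives
$$
N_{v'}(A)=N_w(A)\le N_w(O)=N_v(O)+U(w)-U(v).
$$
Apply this to $(v,v')=(u,u_k)$ and to $(u_k,u)$, and use the regularity of $N_u$.
\end{proof}

\begin{teo}\label{t:loc}
Every continuous valuation $U\ge0$ on $W$ has a positive localization $N$ such that each $N_u$ vanishes on polar sets, and $N_u=N_v$ on the Borel set $\{\tilde u=\tilde v\}$ for all $u,v\in W$.
\end{teo}

\begin{proof}
Let $Y$ be the space of maps
$$
x\longmapsto\sum_{i=1}^k\chi_i(x)\,\delta_{u_i(x)},\qquad\chi_i\in C(X),\ u_i\in W,
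$$
with values in the signed measures on $\R$. We identify maps which agree a.e., and order $Y$ by a.e.\ positivity. Let $Y_0$ be the subspace of maps with constant coefficients. We claim that
\begin{equation}\label{e:pos}
\sum a_i\delta_{u_i}\ge0\quad\Longrightarrow\quad\sum a_iU(u_i)\ge0.
\end{equation}

For fixed $u_i$, the hypothesis consists of finitely many inequalities $\sum_{i\in I}a_i\ge0$. Rational points are dense in such a cone, so we may assume that the $a_i$ are integers. The hypothesis then reads $\sum_{i\le k}\delta_{u_i}\ge\sum_{j\le l}\delta_{v_j}$, and by Lemma \ref{l:sort} we may assume that $u_1\ge\dots\ge u_k$. If $l\ge1$, then $v_1(x)$ is a.e.\ one of the $u_i(x)$. The remaining values are those of the functions
$$
w_i=u_i+u_{i+1}-\big((v_1\wedge u_i)\vee u_{i+1}\big)\in W,\qquad1\le i<k.
$$
Hence $\sum U(u_i)=U(v_1)+\sum U(w_i)$ and $\sum\delta_{w_i}\ge\sum_{j\ge2}\delta_{v_j}$. As $U\ge0$, \eqref{e:pos} follows by induction on $l$.

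By \eqref{e:pos}, $\phi(\sum a_i\delta_{u_i})=\sum a_iU(u_i)$ is a well defined positive functional on $Y_0$. Every element of $Y$ lies below an element of $Y_0$. Therefore $\phi$ has a positive linear extension to $Y$: apply the Hahn--Banach theorem with the sublinear functional $y\mapsto\inf\{\phi(z):y\le z\in Y_0\}$. Define a positive measure $N_u$ on $X$ by
$$
\int\chi\,dN_u=\phi(\chi\delta_u),\qquad\chi\in C(X).
$$
Its mass is $U(u)$. If $u=v$ a.e.\ on an open set containing $\supp\chi$, then $\chi\delta_u=\chi\delta_v$. So $N$ is a localization on $X$.

Let $A\subset\R^n$ be compact with $\tilde u=\tilde v$ q.e.\ on $A$. By Lemma \ref{l:HB}, $v$ is a limit of functions equal to $u$ near $A$. Lemma \ref{l:weak} gives $N_u(A)\le N_v(A)$, and equality follows by symmetry. The same argument applies to $A=\{\infty\}$, since compactly supported functions are dense. By inner regularity, $N_u=N_v$ on $\{\tilde u=\tilde v\}$, on every polar Borel set, and at $\infty$.

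Finally, choose a polar Borel set $Z$ of maximal $N_0$-measure. The restriction of $N_u$ to $Z\cup\{\infty\}$ does not depend on $u$. Replace it by a fixed absolutely continuous positive measure of the same mass.
\end{proof}

\section{Integral representation of valuations}\label{s:r}

Let $N$ be any positive localization of a continuous valuation $U$, and write $N_u=N_u^a+N_u^s$ for the Lebesgue decomposition. By locality, every affine function $\ell$ defines a Radon measure $N_\ell$. For the constant function $s$ we denote this measure by $\mu_s$. It depends vaguely continuously on $s$, by Lemma \ref{l:weak}.

We identify $N_u^a$ by comparing $u$ with affine functions, and $N_u^s$ by comparing it with constants. For fixed $u$, put
$$
\omega(t)=\sup\{|U(v)-U(u)|:\|v-u\|^p\le t\},
$$
so that $\omega(t)\to0$ as $t\to0$.

\begin{lema}\label{l:paste}
Let $0<\tau<1/2$. Consider finitely many cubes $Q_i=Q(x_i,r_i)$ with $r_i\le1$, put $Q_i^\pm=Q(x_i,(1\pm\tau)r_i)$, and suppose that the $Q_i^+$ are disjoint. Let $\ell_i$ be affine functions and
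$$
E=\sum_i\int_{Q_i^+}\big(|\nabla(u-\ell_i)|^p+r_i^{-p}|u-\ell_i|^p\big).
$$
Then
$$
\sum_iN_u(Q_i^-)-2\omega(C_\tau E)\le\sum_iN_{\ell_i}(Q_i)\le\sum_iN_u(Q_i^+)+\omega(C_\tau E).
$$
\end{lema}

\begin{proof}
Take cutoffs $\chi_i$ equal to $1$ on $Q_i$ and supported in $Q_i^+$, and $\chi_i'$ equal to $1$ on $Q_i^-$ and supported in $Q_i$, with gradients at most $C_\tau/r_i$. Put
$$
v=u+\sum\chi_i(\ell_i-u),\qquad w=u+\sum(\chi_i-\chi_i')(\ell_i-u).
$$
Then $\|v-u\|^p$ and $\|w-u\|^p$ are at most $C_\tau E$, and $\sum N_{\ell_i}(Q_i)=N_v(\bigcup Q_i)$. By \eqref{e:loc}, this number is at most $N_u(\bigcup Q_i^+)+U(v)-U(u)$. It also equals $N_w(\bigcup Q_i)+U(v)-U(w)$, and $w=u$ on each $Q_i^-$.
\end{proof}

\begin{prop}\label{p:ac}
There is a Borel function $L\ge0$ such that $N_u^a=L(x,u,\nabla u)\,dx$ for every $u\in W$.
\end{prop}

\begin{proof}
Let $\ell_{x,s,\xi}(y)=s+\xi\cdot(y-x)$ and
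$$
L(x,s,\xi)=\limsup_{j\to\infty}j^nN_{\ell_{x,s,\xi}}(Q(x,1/j)).
$$
Each term is lower semicontinuous by Lemma \ref{l:weak}, so $L$ is Borel.

Fix $u$, let $f$ be the density of $N_u^a$, and let $\ell_x=\ell_{x,u(x),\nabla u(x)}$. For a.e.\ $x$ we have $r^{-n}N_u(Q(x,r))\to f(x)$. By the $L^p$-differentiability of Sobolev functions \cite{EG,Zi}, for a.e.\ $x$ we also have
$$
\int_{Q(x,r)}\big(|\nabla(u-\ell_x)|^p+r^{-p}|u-\ell_x|^p\big)=o(r^n).
$$
Suppose that $f<a<b<L(\cdot,u,\nabla u)$ on a bounded set $A$ with $|A|>0$. Choose $\tau$ with $(1+\tau)^na<b$, and let $\varepsilon>0$. Vitali's theorem gives cubes as in Lemma \ref{l:paste}, with $\ell_i=\ell_{x_i}$, such that
$$
N_{\ell_i}(Q_i)>b|Q_i|,\quad N_u(Q_i^+)<a|Q_i^+|,\quad\tfrac12|A|\le\sum|Q_i^+|\le2|A|,\quad E\le\varepsilon.
$$
The lemma yields $(b-(1+\tau)^na)\sum|Q_i|\le\omega(C_\tau\varepsilon)$, which is false for small $\varepsilon$.

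If instead $L(\cdot,u,\nabla u)<a<b<f$ on $A$, choose $\tau$ with $a<(1-\tau)^nb$ and cubes with $N_{\ell_i}(Q_i)<a|Q_i|$ and $N_u(Q_i^-)>b|Q_i^-|$. The other inequality of the lemma gives the same contradiction. Hence $f=L(\cdot,u,\nabla u)$ a.e. We redefine $L$ as $0$ where it is infinite.
\end{proof}

\begin{prop}\label{p:sing}
For every $u\in W$, the mass $N_u^s(\R^n)$ equals the right hand side of \eqref{e:sing}.
\end{prop}

\begin{proof}
Put $k_r(x)=r^{-n}\mu_{u_{x,r}}(Q(x,r))$, a Borel function by Lemma \ref{l:weak}. Fix $\tau$ and put $d=(1+\tau)r$. Let $F$ be a subset of a grid $y+d\Z^n$ with $d^n\#F\le t$. Apply Lemma \ref{l:paste} to the cubes $Q(x,r)$, $x\in F$, and the constants $u_{x,r}$. By Poincar\'e's inequality, $E$ is at most a constant times the integral of $|\nabla u|^p$ over a set of measure at most $t$. Hence
\begin{equation}\label{e:grid}
\sum_{x\in F}N_u(Q(x,(1-\tau)r))-\gamma(t)\le r^n\sum_{x\in F}k_r(x)\le N_u^s(\R^n)+\gamma(t),
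\end{equation}
where $\gamma(t)\to0$ as $t\to0$, and $\gamma$ does not depend on $r$ or $F$.

Fix a small $t$. If $H$ is large and $d^n\le t/2$, the set $F$ of grid points where $k_r>H$ satisfies $d^n\#F\le t$. Otherwise, a subset with $t/2\le d^n\#F\le t$ would violate \eqref{e:grid}. Integrating \eqref{e:grid} over $y\in[0,d)^n$, we obtain
$$
\int(k_r-H)^+\le(1+\tau)^n\big(N_u^s(\R^n)+\gamma(t)\big).
$$

Conversely, let $A$ be compact with $|A|=0$, and let $F$ consist of the grid points $x$ for which $Q(x,r)$ meets $A$. Then $d^n\#F\le t_r$, where $t_r\to0$ as $r\to0$. Integrating the first inequality of \eqref{e:grid} over $y$ gives, for every $H$,
$$
\int(k_r-H)^+\ge(1-\tau)^nN_u(A)-(1+\tau)^n\big(\gamma(t_r)+Ht_r\big).
$$
Since $t$, $\tau$ and $A$ are arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Outside $Z\times\R$, for a polar set $Z$, we have $1_{\Gamma_{u\vee v}}+1_{\Gamma_{u\wedge v}}=1_{\Gamma_u}+1_{\Gamma_v}$. So \eqref{e:main} always defines a valuation.

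Conversely, let $V$ be a continuous valuation. Put $U=V$ if $V\ge0$, and otherwise $U=V+P$ with $P$ as in Proposition \ref{p:dom}. As $P$ is an integral functional, it suffices to represent $U$. Let $N$ be given by Theorem \ref{t:loc}, and let $M_u$ be the image of $N_u^s$ under $x\mapsto(x,\tilde u(x))$. Then $M_u$ is carried by $\Gamma_u$, and $M_u=M_v$ on $\Gamma_u\cap\Gamma_v$.

Let $M$ be the supremum of the measures $M_u$. That is, $M(B)$ is the supremum of $\sum M_{u_i}(B_i)$ over finite Borel partitions $(B_i)$ of $B$ and functions $u_i\in W$. For $B\subset\Gamma_u$ we have $M_v(B)=M_u(B\cap\Gamma_v)\le M_u(B)$. Hence $M=M_u$ on $\Gamma_u$, and $M$ is singular along graphs. Propositions \ref{p:ac} and \ref{p:sing} finish the proof.
\end{proof}

\subsection{Uniformly continuous valuations}

To prove Theorem \ref{t:unif}, we approximate a nonnegative valuation by integral functionals with nonnegative Lagrangians, and then iterate. Put $\Pi(u)=1+\|u\|^p$ and
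$$
B_c=\{u\in W:\|u\|\le c,\ |u|\le c,\ u=0\text{ outside }Q(0,c)\}.
$$
Let $\mathcal U$ be the space of continuous valuations which are uniformly continuous on each $B_c$ for the norm $\|\cdot\|+\|\cdot\|_\infty$. It contains $\Pi$ and the functionals $P$ of Proposition \ref{p:dom}, and it is closed under uniform convergence on bounded sets. Its elements are bounded on each $B_c$, by Lemma \ref{l:slice}.

In the next two lemmas, $R\in\mathcal U$ is nonnegative, $N$ is a localization of $R$ given by Theorem \ref{t:loc}, and $\psi\in C_c^\infty(\R^{n+1})$ satisfies $0\le\psi\le1$. We put
$$
R_\psi(u)=\int\psi(x,\tilde u(x))\,dN_u(x).
$$
For $0\le e\in C_c^\infty(\R^n)$, let $T_eu=(u\wedge e)\vee(-e)$. Since $N_u=N_v$ on $\{\tilde u=\tilde v\}$, the map $R_\psi$ is a valuation. For the same reason, $R_\psi\circ T_e=R_\psi$ if $|s|<e(x)$ on $\supp\psi$.

\begin{lema}\label{l:psi}
$R_\psi\in\mathcal U$.
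\end{lema}

\begin{proof}
Since $T_e$ is continuous, it suffices to consider $u,v\in B_c$. Let $f=\psi(\cdot,\tilde v)$ and $\eta>0$. For $0\le a\le1$, put
$$
g_a=\min\{1,(f-a)^+/\eta\},\qquad w_a=u+g_a(v-u),\qquad w_a'=v+g_a(u-v).
$$
We have $\tilde w_a=\tilde v$ on $\{f\ge a+\eta\}$ and $\tilde w_a=\tilde u$ on $\{f\le a\}$. Therefore
$$
N_v(\{f\ge a+\eta\})\le N_{w_a}(\{f>a\})=N_u(\{f>a\})+R(w_a)-R(u).
$$
Integrating over $a$, and arguing in the same way with $w_a'$, we get
\begin{multline*}
\Big|R_\psi(v)-\int f\,dN_u\Big|\le\eta(R(u)+R(v))\\
+\sup_a|R(w_a)-R(u)|+\sup_a|R(w_a')-R(v)|.
\end{multline*}
Moreover, $|w_a-u|=|w_a'-v|\le|v-u|$, and
$$
\|w_a-u\|=\|w_a'-v\|\le C_\eta\big(\|v-u\|+\|(v-u)\nabla v\|_p\big).
$$

If $v\to u$ in $W$, the last expression tends to $0$ by dominated convergence, and $\int f\,dN_u\to R_\psi(u)$ by (C2). Both convergences are uniform on $B_c$ when $\|v-u\|+\|v-u\|_\infty\to0$. As $\eta$ is arbitrary, the lemma follows.
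\end{proof}

\begin{lema}\label{l:approx}
Let $p>1$ and $\eta>0$. There is an integral functional $G\in\mathcal U$ with a nonnegative Lagrangian such that $|R_\psi-G|\le\eta\Pi$.
\end{lema}

\begin{proof}
Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the projection of $\supp\psi$, and a smooth probability density $\rho_\varepsilon$ supported in $(-\varepsilon,\varepsilon)$, where $\varepsilon\le1$. Define
$$
R'(u)=\int\rho_\varepsilon(t)R_\psi(u+t\chi)\,dt,\qquad N_u'=\int\rho_\varepsilon(t)\,\psi(\cdot,\tilde u+t)N_{u+t\chi}\,dt.
$$
The measures in the second integral depend weakly continuously on $t$, by Lemma \ref{l:psi} applied to products $a(x)\psi$. Then $R'\in\mathcal U$, and $N'$ is a positive localization of $R'$. Also, $R'\to R_\psi$ uniformly on each $B_c$ as $\varepsilon\to0$.

Disintegrate the finite measure $\psi(x,t)\,d\mu_t(x)\,dt$ as $d\pi_x(t)\,d\nu(x)$, with probability measures $\pi_x$. The measure $\nu$ has compact support and vanishes on polar sets. The measure which $N'$ assigns to the constant $s$ is $K(\cdot,s)\nu$, where
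$$
K(x,s)=\int\rho_\varepsilon(t-s)\,d\pi_x(t).
$$
This kernel is bounded, uniformly Lipschitz in $s$, and zero for large $|s|$.

We claim that the singular part of $N_u'$ has mass
$$
S(u):=\int K(x,\tilde u(x))\,d\nu^s(x).
$$
Indeed, the function $k_r$ in the proof of Proposition \ref{p:sing}, formed for $N'$, splits as $k_r^a+k_r^s$ according to $\nu=\nu^a+\nu^s$. The functions $k_r^a$ are uniformly integrable. The functions $k_r^s$ have uniformly bounded supports and tend to $0$ a.e., and $\int k_r^s\to S(u)$ by Fubini's theorem and (C3). The claim follows from Proposition \ref{p:sing}. By Proposition \ref{p:ac}, $R'-S$ is an integral functional with a nonnegative Lagrangian. Note that $S\in\mathcal U$, by (C2).

We next replace $S$ by
$$
S_r(u)=\int\Big(r^{-n}\int_{Q(x,r)}K(y,u(x))\,d\nu^s(y)\Big)dx,\qquad r\le1.
$$
This is an integral functional in $\mathcal U$ with a nonnegative Lagrangian. Put $v=r^{-n}\int_{Q(0,r)}|u(\cdot+z)-u|\,dz$. Then
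$$
|S(u)-S_r(u)|\le C\int(\tilde v\wedge1)\,d\nu^s,\qquad\|v\|\le2\|u\|,\qquad\|v\|_p\le\sqrt n\,r\|u\|.
$$
It follows that $S_r\to S$ uniformly on bounded sets. Otherwise, there would be a bounded sequence $(v_k\wedge1)$ in $W$, tending to $0$ in $L^p$, with $\inf_k\int(\tilde v_k\wedge1)\,d\nu^s>0$. As $p>1$, this sequence is weakly null. Hence some convex combinations tend to $0$ in norm, and so q.e.\ along a subsequence. This contradicts dominated convergence.

Let $G=R'-S+S_r$ and $D=R_\psi-G$. There is $e$, independent of $\varepsilon$ and $r$, with $D\circ T_e=D$. Given $\eta'>0$, choose $\varepsilon$ and then $r$ so that $|D(u)|\le\eta'$ when $|u|\le e$ and $\|u\|\le\|e\|+1$. Lemma \ref{l:slice}(b), applied to $D(\pm\,\cdot)-D(0)$, gives $|D|\le C\eta'\Pi$. Here $C$ depends only on $p$ and $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Let $R\in\mathcal U$ be nonnegative and $\eta>0$. Take a smooth partition of unity $(\psi_i)_{i\ge1}$ of $\R^{n+1}$ with compact supports, so that $R=\sum R_{\psi_i}$. Lemma \ref{l:approx} gives $G_i$ with $|R_{\psi_i}-G_i|\le2^{-i}\eta\Pi$. By monotone convergence, $G=\sum G_i$ is an integral functional with a nonnegative Lagrangian. Moreover, $R-G\in\mathcal U$ and $|R-G|\le\eta\Pi$.

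Now let $V$ be as in the theorem, and put $R_0=V+P\in\mathcal U$. Inductively, choose $G^{(j)}$ as above with $|R_j-G^{(j)}|\le2^{-j}\Pi$, and put
$$
R_{j+1}=R_j-G^{(j)}+2^{-j}\Pi.
$$
Then $R_{j+1}\in\mathcal U$ and $0\le R_{j+1}\le2^{1-j}\Pi$. Hence $V=\sum_{j\ge0}G^{(j)}-2\Pi-P$. The series is an integral functional, again by monotone convergence.
\end{proof}

\begin{remark}\rm
Theorem \ref{t:unif} fails on $W^{1,1}(\R)$. Suppose that $V(u)=|u(0)|^{1/2}$ had a Lagrangian $L$. By adding tent functions, construct $u_j$ with $u_j(0)=j^{-2}$ for odd $j$ and $u_j(0)=0$ for even $j$. Take $u_{j+1}-u_j$ supported in nested intervals $I_j\ni0$, so short that $\int_{I_j}|L(x,u_j,u_j')|\le2^{-j}$. Then $u_j$ converges to some $u$ in $W^{1,1}(\R)$, and
$$
\int_{I_j\setminus I_{j+1}}|L(x,u,u')|\ge\frac1{j+1}-2^{1-j}.
$$
So $L(x,u,u')$ is not integrable.
\end{remark}

\subsection{A valuation without a control measure}

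We finally prove Theorem \ref{t:counter}. The valuation will be a limit of integrals whose mass concentrates on thinner and thinner sets, which move with the height of the function. Its sign can be switched at a fixed small cost by modifying the function only on these sets. Every switch increases the total variation of a dominated localization, while the valuation stays bounded.

Let $n=1$ and $p>1$, and put $\Lambda(u)=1+\int_0^1|u'|$. Let $F$ be a bounded Lipschitz function on $\R^2$ which vanishes for $x\notin[0,1]$. Let $b:\R\to[0,1]$ be a $1$-periodic Borel function with mean $\bar b$, and let $\sigma,h>0$. Then
\begin{equation}\label{e:avg}
\Big|\int F(x,u)\Big(b\Big(\frac{\sigma x-u}h\Big)-\bar b\Big)(\sigma-u')\,dx\Big|\le h\Lip(F)\Lambda(u).
\end{equation}
This follows on integrating by parts, since $b-\bar b$ has a primitive bounded by $1$.

Fix $0<\varepsilon<1$ and put
$$
m_k=20^{kp},\qquad D_k=m_1\cdots m_k,\qquad\sigma_k=(\varepsilon D_k)^{1/p}.
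$$
Choose $1$-periodic Lipschitz functions $g_k,g_k^*$ with values in $[0,1]$ such that $g_k^*=1$ on $\supp g_k$, the mean of $g_k$ is $1/m_k$, and the mean of $g_k^*$ is at most $(1+2^{-k})/m_k$. Choose Lipschitz functions $w_0,w_0^*$ of $x$ alone, with values and supports in $[0,1]$, such that $\int w_0=1/2$ and $w_0^*=1$ on $\supp w_0$. Starting from $\beta_0=0$, define functions of $(x,s)$ by
\begin{gather*}
w_k=w_{k-1}\,m_kg_k(q_kx-s),\qquad w_k^*=w_{k-1}^*\,m_kg_k^*(q_kx-s),\\
\beta_k=(1-c_k)\beta_{k-1}+(-1)^kc_k,\qquad c_k=b_k\Big(\frac{\sigma_kx-s}{h_k}\Big).
\end{gather*}
Here $b_k$ is a $1$-periodic Lipschitz function with values in $[0,1]$ which equals $1$ near $\Z$. The parameters $q_k$, $b_k$, $h_k$ are chosen below, in this order. Note that $|\beta_k|\le1$ and $0\le w_k\le D_k$, and that $w_k^*=D_k$ on $T_k:=\supp w_k$. Define continuous valuations
$$
V_k(u)=\int(w_k\beta_k)(x,u(x))\,dx.
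$$

By \eqref{e:avg} with $h=1$, we can take $q_k$ so large that
\begin{equation}\label{e:q}
\Big|\int F(x,u)\,m_k\big(g(q_kx-u)-\bar g\big)\,dx\Big|\le2^{-k-5}\Lambda(u)
\end{equation}
for all $u$, when $(F,g)$ is $(w_{k-1},g_k)$, $(w_{k-1}\beta_{k-1},g_k)$ or $(w_{k-1}^*,g_k^*)$. By induction, $\int w_k^*(x,u)\,dx\le4\Lambda(u)$ and
\begin{equation}\label{e:mass}
\Big|\int w_k(x,u)\,dx-\frac12\Big|\le\frac{\Lambda(u)}{32},\qquad|\{x:(x,u(x))\in T_k\}|\le\frac{4\Lambda(u)}{D_k}.
\end{equation}

Next, let $J_k=\int(w_kc_k)(x,u)\,dx$. Apply \eqref{e:avg} to $w_k$ and $b_k$, and separate the set where $|u'|\le\sigma_k/2$. This gives
$$
\sigma_kJ_k\le\frac{\sigma_k}2J_k+D_k\int_{\{|u'|>\sigma_k/2\}}|u'|+\big(\bar b_kD_k(\sigma_k+1)+h_k\Lip(w_k)\big)\Lambda(u).
$$
Choose $\bar b_k$ and $h_k$ so small that the last coefficient is at most $2^{-k-1}\sigma_k$, and that $h_k(1+\Lip(w_k))\le2^{-k}$. Since $|\beta_k-\beta_{k-1}|\le2c_k$, this estimate and \eqref{e:q} give
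$$
|V_k(u)-V_{k-1}(u)|\le3\cdot2^{-k}\Lambda(u)+\frac4\varepsilon\,\sigma_k^{p-1}\int_{\{|u'|>\sigma_k/2\}}|u'|.
$$
As $p>1$ and $\sigma_{k+1}\ge20\sigma_k$, the limit $V^\varepsilon=\lim V_k$ exists, and
\begin{equation}\label{e:tail}
|V^\varepsilon(u)-V_k(u)|\le3\cdot2^{-k}\Lambda(u)+\frac{C_p}\varepsilon\int_{\{|u'|>\sigma_{k+1}/2\}}|u'|^p.
\end{equation}
The convergence is uniform on compact subsets of $W$, so $V^\varepsilon$ is a continuous valuation. It depends only on $u|_{[0,1]}$, and $|V^\varepsilon|\le\Lambda$ by \eqref{e:mass}.

The vertical sections of $T_k$ have measure at most $2/m_k$ in each unit interval. Hence those of $T=\bigcap T_k$ are null. Given a finite Borel measure $\lambda$ on $\R$, call $u\in W$ \emph{admissible} if it is Lipschitz and $\lambda(\{x:(x,u(x))\in T\})=0$.

\begin{lema}\label{l:switch}
Let $u$ be admissible with $\Lambda(u)\le2$, and let $A_k=\{x:(x,u(x))\in T_k\}$. For every large $k$ there is an admissible $v$ such that
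$$
\supp(v-u)\subset A_k,\qquad\|v-u\|\le33\,\varepsilon^{1/p},\qquad(-1)^kV^\varepsilon(v)\ge\tfrac15.
$$
\end{lema}

\begin{proof}
Let $\Theta$ be the continuous $1$-periodic function with $\Theta(y)=y$ on $[0,3/4]$ which is affine on $[3/4,1]$. Put
$$
y=\frac{\sigma_kx-u(x)}{h_k},\qquad\chi=\min\{1,w_k(x,u(x))\},\qquad v=u+h_k\chi\,(\Theta(y)+t).
$$
Here $t\in(0,1)$ is so small that $b_k(-t)=1$. If $\chi(x)>0$, the set of $t$ with $(x,v(x))\in T$ is null. By Fubini's theorem, we can choose $t$ so that $v$ is admissible.

Clearly $v-u$ is supported in $A_k$, and $|v-u|\le2h_k$. Also $|v'-u'|\le3\sigma_k+O(1)$ as $k\to\infty$, because $h_k\Lip(w_k)\le1$. So $|v'|$ and $|v'-u'|$ are at most $4\sigma_k$ for large $k$. By \eqref{e:mass},
$$
\int|v'-u'|^p\le(4\sigma_k)^p\cdot\frac8{D_k}=8\cdot4^p\varepsilon,
$$
which gives the bound on the norm. Since $4\sigma_k<\sigma_{k+1}/2$, \eqref{e:tail} gives $V^\varepsilon(v)=V_k(v)+o(1)$.

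Let $b$ be the characteristic function of $[0,3/4]+\Z$. Where $\chi=1$ and $b(y)=1$, we have $(\sigma_kx-v)/h_k\in\Z-t$, and hence $\beta_k(x,v)=(-1)^k$. Furthermore, $|w_k(x,v)-w_k(x,u)|\le2^{1-k}$ and $\int_{\{\chi<1\}}w_k(x,u)\le|A_k|\to0$. Therefore
$$
(-1)^kV_k(v)\ge\int w_k(x,u)\,(2b(y)-1)\,dx-o(1).
$$
As $u'$ is bounded and $\sigma_k\to\infty$, \eqref{e:avg} and \eqref{e:mass} show that the last integral equals $\frac12\int w_k(x,u)\,dx+o(1)$. This is at least $\frac7{32}-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Suppose first that $n=1$. Let $\varepsilon_i^{1/p}=4^{-i}/100$ and
$$
V(u)=\sum_{i\ge1}2^{-i}V^{\varepsilon_i}(u(\cdot+3i)).
$$
This is a continuous valuation with $|V(u)|\le1+\|u\|$. Suppose that it has a localization $N$ with $N_u\ll\lambda$ for all $u$. We may assume that $\lambda$ is finite. Let $I_i=(3i-1,3i+2)$. We will find $u_i$ supported in $I_i$ with
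$$
\|u_i\|\le2^{-i},\qquad|N_{u_i}|(I_i)\ge\tfrac16.
$$
Then $u=\sum u_i$ belongs to $W$, and $N_u=N_{u_i}$ on $I_i$. So $N_u$ is not finite, a contradiction.

Fix $i$, write $\varepsilon=\varepsilon_i$, and translate so that $I_i$ becomes $I=(-1,2)$. Start with $t\zeta$, where $\zeta\in C_c^\infty(I)$ equals $1$ on $[0,1]$. By Fubini's theorem, we can choose $t$ so that this function is admissible and has norm at most $2^{-i-1}$.

Let $u$ be admissible, supported in $I$, with $\|u\|\le1$. The compact sets $A_k$ decrease to a $\lambda$-null set. So we can apply Lemma \ref{l:switch} with a large $k$ such that
$$
|N_u|(A_k)\le2^{-i}/60,\qquad(-1)^kV^\varepsilon(u)\le0.
$$
The resulting $v$ satisfies $|V(v)-V(u)|\ge2^{-i}/5$. Since $N_v=N_u$ outside $A_k$, \eqref{e:loc} gives
$$
|N_v|(I)\ge|N_u|(I)-2|N_u|(A_k)+2^{-i}/5\ge|N_u|(I)+2^{-i}/6.
$$
Perform this step $2^i$ times. The norms stay below $2^{-i-1}+2^i\cdot33\,\varepsilon^{1/p}\le2^{-i}$, and the last function is the required $u_i$.

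For $n\ge2$, put
$$
\widehat V(u)=\int_{(0,1)^{n-1}}V(u(\cdot,z))\,dz.
$$
By Fubini's theorem and dominated convergence along subsequences, this is a continuous valuation on $W^{1,p}(\R^n)$, and $|\widehat V(u)|\le1+\|u\|$. If $\zeta\in C_c^\infty(\R^{n-1})$ equals $1$ on the unit cube, then $\widehat V(u\otimes\zeta)=V(u)$. Suppose that $N$ were a localization of $\widehat V$ dominated by a finite measure $\lambda$. The projections of the measures $N_{u\otimes\zeta}$ to the first axis would form a localization of $V$ dominated by the projection of $\lambda$. We have just seen that this is impossible.
\end{proof}

\end{document}
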